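\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dE}{d_{\mathcal E}}

\title[A short proof of uniqueness of parabolic rays]
{Self-Similar Variables and a Short Proof of Uniqueness of Parabolic Rays
in the Newtonian \(N\)-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the three uniqueness theorems of
Yang and Zhang for parabolic motions of the Newtonian $N$-body problem.
The limiting shape is a minimal central configuration, which may be
degenerate. In self-similar variables these motions converge to a zero of
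a nonnegative potential, and the action becomes a nonnegative weighted
integral. The weighted squared distance between two solutions near this
zero is a convex function of time. This gives both the invariance of a
cone and uniqueness within it. The Cauchy--Schwarz inequality keeps
minimizing rays near the zero, and a first variation shows that the
starting points of two distinct rays lie on countably many Lipschitz
hypersurfaces. No blow-up, invariant manifold theorem, or Sard theorem is
used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A completely parabolic motion of $N$ gravitating bodies expands like
$t^{2/3}$ while all its velocities tend to zero. It is natural to ask
whether such a motion is determined by its starting point and its limiting
shape. When that shape is a minimal central configuration, Yang and Zhang
\cite{YZ} proved three results in this direction. Their proof constructs
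and analyzes a strong stable manifold in McGehee coordinates.

This paper proves the same results after dividing the motion by $t^{2/3}$
and taking logarithmic time. The configuration space then remains a vector
space, so two solutions can be compared by subtracting them. Apart from
calculus, we use only uniqueness for ordinary differential equations and
the inverse function theorem in Banach spaces.

\subsection{Setting and main results}

Fix $N\geq2$, $d\geq2$ and masses $m_1,\ldots,m_N>0$. Equip
\[
 X=\Bigl\{x\in(\mathbb R^d)^N:\ \sum_i m_ix_i=0\Bigr\}
\]
with the inner product $\langle x,y\rangle=\sum_i m_i\,x_i\cdot y_i$.
Norms, gradients and Hessians refer to this product. On the open set
$\Omega\subset X$ of configurations without collisions, the motion is
governed by
\[
 \ddot x=\nabla U(x),\qquad
 U(x)=\sum_{i<j}\frac{m_im_j}{|x_i-x_j|}.
\]
The energy is $\frac12\|\dot x\|^2-U(x)$, and the action is the time
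integral of $L=\frac12\|\dot x\|^2+U(x)$. We write $x=rs$, where $r=\|x\|$
and $s$ lies on the unit sphere $\mathcal E$ of $X$. The spherical
distance is denoted by $\dE$.

Let $c$ be any global minimum point of $U$ on $\mathcal E\cap\Omega$. It
need not be nondegenerate or isolated. Put
\[
 \alpha=\Bigl(\frac92U(c)\Bigr)^{1/3},\qquad a=\alpha c.
\]
As in \cite{YZ}, a solution $x=rs:[0,\infty)\to\Omega$ is a
\emph{$c$-parabolic motion} if its energy is zero, $r\to\infty$ and
$s\to c$. It is a \emph{$c$-parabolic geodesic ray} if, in addition, no
compact subarc can be replaced by an absolutely continuous curve, of any
duration, with the same endpoints and smaller action. For $R\geq0$ and
$\delta>0$, let
\[
 \mathcal C_c(R,\delta)=\{rs\in\Omega:\ r>R,\ \dE(s,c)<\delta\}.
\]

\begin{theorem}[Existence and uniqueness in a cone]\label{thm:cone}
For every sufficiently small $\delta_*>0$ there is a $C^\infty$ map
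$\mathcal V_c:\mathcal C_c(0,\delta_*)\to X$ with the following property.
Let $R_*\geq0$ and $x_0\in\mathcal C_c(R_*,\delta_*)$. The solution
$\gamma_{x_0}$ with initial position $x_0$ and initial velocity
$\mathcal V_c(x_0)$ is a $c$-parabolic motion contained in
$\mathcal C_c(R_*,\delta_*)$. No other $c$-parabolic motion from $x_0$ is
contained in this cone.
\end{theorem}

For rays, confinement is automatic.

\begin{theorem}[Rays do not leave the cone]\label{thm:rays}
Let $\delta_*>0$ be sufficiently small and let $R_*\geq0$. Every
$c$-parabolic geodesic ray from a point $x_0\in\mathcal C_c(R_*,\delta_*)$
equals $\gamma_{x_0}$. In particular, there is at most one such ray, and
it is contained in $\mathcal C_c(R_*,\delta_*)$.
\end{theorem}

\begin{theorem}[Uniqueness from almost every configuration]\label{thm:ae}
Let $\mathfrak M_c\subset\Omega$ be the set of starting points of two or
more distinct $c$-parabolic geodesic rays. Then $\mathfrak M_c$ is covered
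by countably many Lipschitz hypersurfaces. In particular,
$\Leb(\mathfrak M_c)=0$.
\end{theorem}

These statements contain Theorems~1.1--1.3 of \cite{YZ}. The second
theorem there asks that $x_0\in\mathcal C_c(2R_*,\varepsilon)$ for some
$\varepsilon<\delta_*$, and here no smaller cone is needed.

\medskip
\noindent\emph{Minimality of tails.}
At least one $c$-parabolic geodesic ray starts at each point of $\Omega$
\cite{PS,PT}. We do not use this fact in the proofs. Combined with
Theorem~\ref{thm:rays}, it shows that every $\gamma_{x_0}$ is a ray. Any
$c$-parabolic motion eventually stays in $\mathcal C_c(0,\delta_*)$, so by
Theorem~\ref{thm:cone} it has a tail that is a ray. This consequence, and
its derivation, are due to \cite{YZ}.

\subsection{Relation to earlier work}

Maderna--Venturelli \cite{MV09} proved that parabolic motions with a given
minimal limiting shape start from every configuration.
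Percino--S\'anchez-Morgado \cite{PS} and Polimeni--Terracini \cite{PT}
obtained such motions as free-time minimizers. For Lagrange configurations
of three bodies in the plane, Moeckel--Montgomery--S\'anchez Morgado
\cite{MMS} described the stable manifold at infinity as a graph over a
cone. The hyperbolic analogues of the cone and almost-everywhere theorems
are due to Maderna--Venturelli \cite{MV24}.

The closest work is \cite{YZ}, and we take three ideas from it. Minimality
of $c$ gives a sign to a Lyapunov function and thereby forces decay. Rays
can be compared by joining them at infinity at vanishing cost. An action
bound prevents a ray from leaving the cone. We do not need the spectral
splitting, the Lyapunov--Perron graph and its projection, the confinement
estimate in phase space, or the backward sheets and their variational
equations.

The change of variables is classical in the study of total collisions; see
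Wintner \cite{Wi}. Wu \cite{Wu} has recently used it, together with stable
manifolds and normal forms, to obtain convergent expansions of expansive
motions. His remainder estimate is sharper than the decay in
Lemma~\ref{lem:tail}. The inequality $W\geq0$ below appears in an
equivalent form in \cite[Section~2]{Wu}, and that paper also proves
eventual minimality variationally.

Up to boundary terms, our functional $J$ is the renormalized action of
\cite{PT} written in logarithmic time.
Boscaggin--Dambrosio--Feltrin--Terracini \cite{BDFT} constructed parabolic
motions from a cone by the implicit function theorem and Hardy's
inequality. Proposition~\ref{prop:existence} is a version of their
construction in a supremum norm. Our constant
$\frac1{36}=\frac14-\frac29$ is the margin in that inequality.

It is standard in optimal control that two minimizers produce a corner of
the value function \cite{CS}. For the renormalized action,
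Berti--Polimeni--Terracini \cite{BPT} proved that the set of initial
points with several minimizers is countably rectifiable, so we claim no
novelty for the finer conclusion of Theorem~\ref{thm:ae}. We reach it
without any regularity of the value function, by a covering argument of
the kind used by Zaj\'\i\v cek \cite{Z78,Z12}. The contribution of the
present paper is the short route to all three theorems. Every step is
proved below.

\subsection{Outline of the argument}

The substitution $x(t)=(1+t)^{2/3}y(\log(1+t))$ turns Newton's equation
into $y''+\frac13y'=\nabla W(y)$, where $W\geq0$ and $W(a)=0$. Up to
endpoint terms, it turns the action into
$J=\int e^{\tau/3}(\frac12\|y'\|^2+W)\,d\tau$.

\emph{Convexity and the cone.}
Every $c$-parabolic motion has $y\to a$ and $J<\infty$, which gives
$y-a=o(e^{-\tau/6})$. For two such solutions in a small ball about $a$,
the function $e^{\tau/3}\|y_1-y_2\|^2$ is convex and tends to zero, so it
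is nonincreasing. The case $y_1(0)=y_2(0)$ gives uniqueness. The case
$y_2\equiv a$ gives invariance of smaller balls, and hence of the cones
over them.

\emph{Minimization of $J$.}
A ray minimizes $J$ among curves from the same point to $a$. If it starts
near $a$, then $J$ is small, and the ray stays in the ball. For an
arbitrary starting point, $-y'(0)$ is a supergradient of the minimum value
of $J$. No function has two supergradients on a set of positive measure.

\subsection{Organization}

Section~\ref{sec:flow} introduces the self-similar variables.
Section~\ref{sec:local} compares and constructs solutions near $a$.
Theorems~\ref{thm:cone} and~\ref{thm:rays} are proved in
Section~\ref{sec:cone}, and Theorem~\ref{thm:ae} in
Section~\ref{sec:generic}. The covering lemma is proved in
Appendix~\ref{app:cover}.

\section{The self-similar flow}\label{sec:flow}

The \emph{profile} of a curve $x:[0,\infty)\to\Omega$ is the curve
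$y:[0,\infty)\to\Omega$ defined by
\[
 x(t)=e^{2\tau/3}y(\tau),\qquad \tau=\log(1+t).
\]
Thus $y(0)=x(0)$. Writing a prime for $d/d\tau$, we have
\begin{equation}\label{eq:velocity}
 \dot x=e^{-\tau/3}\Bigl(y'+\frac23y\Bigr),\qquad
 \ddot x=e^{-4\tau/3}\Bigl(y''+\frac13y'-\frac29y\Bigr).
\end{equation}
Since $U$ is homogeneous of degree $-1$, Newton's equation is equivalent
to
\begin{equation}\label{eq:flow}
 y''+\frac13y'=\nabla W(y),\qquad
 W(y):=U(y)+\frac19\|y\|^2-\frac13\alpha^2.
\end{equation}
Expanding the square in $\|\dot x\|^2$ gives
\begin{equation}\label{eq:action}
 L\,dt=e^{\tau/3}\Bigl(\frac12\|y'\|^2+W(y)\Bigr)d\tau
 +d\Bigl[e^{\tau/3}\Bigl(\frac13\|y\|^2+\alpha^2\Bigr)\Bigr].
\end{equation}
For an interval $I$, we therefore set
\[
 J_I(y)=\int_I e^{\tau/3}\Bigl(\frac12\|y'\|^2+W(y)\Bigr)d\tau,
 \qquad J=J_{[0,\infty)}.
\]

Minimality of $c$ means that $U(s)\geq U(c)=\frac29\alpha^3$ on
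$\mathcal E\cap\Omega$. Hence
\[
 W(rs)\geq\frac{2\alpha^3}{9r}+\frac{r^2}9-\frac{\alpha^2}3
 =\frac{(r-\alpha)^2(r+2\alpha)}{9r}\geq0,\qquad W(a)=0.
\]
In particular, $\nabla W(a)=0$ and $\nabla^2W(a)\geq0$. Fix an open ball
$B$ with center $a$ and radius $\ell$, so small that
\begin{equation}\label{eq:ball}
 \overline B\subset\Omega,\qquad
 \nabla^2W\geq-\frac1{36}I\quad\text{on }B.
\end{equation}

\begin{proposition}[Profiles of parabolic motions]\label{prop:profile}
The profile $y$ of every $c$-parabolic motion $x=rs$ tends to $a$.
Moreover, there is $\delta_1>0$, independent of $x$, such that $y$ is
contained in $B$ whenever
\[
 \|x(0)-a\|<\delta_1,\qquad
 \dE(s(t),c)<\delta_1\quad\text{for all }t\geq0.
\]
\end{proposition}

\begin{proof}
Put $q=\langle x,c\rangle$. Wherever $q>0$, Newton's equation gives
\[
 \ddot q=-\frac{2k(s)^3}{9q^2},\qquad
 k(s):=\Bigl(-\frac92\langle s,c\rangle^2
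 \langle\nabla U(s),c\rangle\Bigr)^{1/3}.
\]
The function $k$ is continuous, and $k(c)=\alpha$ by Euler's identity.

Let $0<\eta<\alpha$, and suppose that $q>0$ and $|k(s)-\alpha|\leq\eta$ on
$[t_0,\infty)$. Then $q$ is positive and concave on this half-line, so
$\dot q\geq0$ there. Also $q\to\infty$, and $\dot q\to0$ because
$\|\dot x\|^2=2U(s)/r\to0$. Therefore
\[
 \Bigl(\frac d{dt}q^{3/2}\Bigr)^2=\frac94\,q\dot q^2
 =q(t)\int_t^\infty k(s)^3\,\frac{\dot q}{q^2}\,dt'.
\]
As $q(t)\int_t^\infty\dot q\,q^{-2}\,dt'=1$, we obtain
\begin{equation}\label{eq:kepler}
 (\alpha-\eta)^{3/2}\leq\frac d{dt}q^{3/2}\leq(\alpha+\eta)^{3/2}
 \qquad(t\geq t_0).
\end{equation}
Since $s\to c$, this holds for every $\eta$ once $t_0$ is large. Thus
$\langle y,c\rangle^{3/2}=q^{3/2}/(1+t)\to\alpha^{3/2}$, and
$y=\langle y,c\rangle\,s/\langle s,c\rangle\to a$.

For the second assertion, fix $\eta<\min\{\alpha,\ell/2\}$. Choose
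$\delta_1\leq\eta$ so that $\dE(s,c)<\delta_1$ implies
\[
 \langle s,c\rangle>0,\qquad |k(s)-\alpha|\leq\eta,\qquad
 \Bigl\|\frac s{\langle s,c\rangle}-c\Bigr\|\leq\frac\eta{2\alpha}.
\]
Then \eqref{eq:kepler} holds with $t_0=0$, and $|q(0)-\alpha|\leq\eta$.
Integration gives $|\langle y,c\rangle-\alpha|\leq\eta$ at all times.
Hence $\|y-a\|\leq2\eta<\ell$.
\end{proof}

For $p\in\Omega$, let $\Gamma(p)$ be the set of locally absolutely
continuous curves $y:[0,\infty)\to\Omega$ with $y(0)=p$, $y\to a$ and
$J(y)<\infty$.

\begin{lemma}[Finite action and decay]\label{lem:tail}
Every solution $y:[0,\infty)\to\Omega$ of \eqref{eq:flow} that tends to
$a$ belongs to $\Gamma(y(0))$. Every $y\in\Gamma(p)$ satisfies
\begin{equation}\label{eq:tail}
 e^{\tau/3}\|y(\tau)-a\|^2\leq6J_{[\tau,\infty)}(y)
 \qquad(\tau\geq0),
\end{equation}
and so the left side tends to zero.
\end{lemma}

\begin{proof}
Along the solution, put $H=\frac12\|y'\|^2-W(y)$. Then
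$H'=-\frac13\|y'\|^2\leq0$ and $H\geq-W(y)\to0$, so $H\geq0$ at all times.
Moreover,
\[
 (e^{\tau/3}H)'=-\frac13e^{\tau/3}\Bigl(\frac12\|y'\|^2+W(y)\Bigr).
\]
Thus $J_{[0,T]}(y)\leq3H(0)$ for every $T$, which proves the first
assertion. For $y\in\Gamma(p)$, the Cauchy--Schwarz inequality and
$W\geq0$ give
\[
 \|y(\tau)-a\|^2
 \leq\int_\tau^\infty e^{-\sigma/3}d\sigma
 \int_\tau^\infty e^{\sigma/3}\|y'\|^2d\sigma
 \leq6e^{-\tau/3}J_{[\tau,\infty)}(y).\qedhere
\]
\end{proof}

\section{Solutions near the equilibrium}\label{sec:local}

Both results of this section rest on the identity
\begin{equation}\label{eq:weight}
 e^{\tau/6}\Bigl(\varphi''+\frac13\varphi'\Bigr)=z''-\frac1{36}z,
 \qquad z=e^{\tau/6}\varphi.
\end{equation}

\begin{proposition}[Contraction]\label{prop:contraction}
If $y_1,y_2:[0,\infty)\to B$ solve \eqref{eq:flow} and tend to $a$, then
\[
 \|y_1(\tau)-y_2(\tau)\|\leq e^{-\tau/6}\|y_1(0)-y_2(0)\|
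 \qquad(\tau\geq0).
\]
\end{proposition}

\begin{proof}
Put $z=e^{\tau/6}(y_1-y_2)$. By \eqref{eq:weight}, \eqref{eq:ball} and
the convexity of $B$,
\[
 \langle z'',z\rangle=\frac1{36}\|z\|^2
 +e^{\tau/3}\bigl\langle\nabla W(y_1)-\nabla W(y_2),\,y_1-y_2\bigr\rangle
 \geq0.
\]
Hence $\|z\|^2$ is convex. It tends to zero by Lemma~\ref{lem:tail}, so it
is nonincreasing.
\end{proof}

\begin{proposition}[A smooth family of solutions]\label{prop:existence}
There is an open ball $B_0$ centered at $a$ such that, for each
$p\in B_0$, some $c$-parabolic motion $x_p$ starts at $p$, has increasing
radius, and has its profile $y_p$ contained in $B$. The map
$p\mapsto\dot x_p(0)$ is $C^\infty$.
\end{proposition}

\begin{proof}
Let $C_b^j$ be the Banach space of $C^j$ curves $[0,\infty)\to X$ that are
bounded together with their first $j$ derivatives. For $z\in C_b^2$ with
$\sup\|z\|<\ell$, define
\[
 \Psi(z)=\Bigl(z''-\frac1{36}z-f(\cdot,z),\ z(0)\Bigr)\in C_b^0\times X,
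 \qquad
 f(\tau,\zeta)=e^{\tau/6}\nabla W(a+e^{-\tau/6}\zeta).
\]
By \eqref{eq:weight}, the curve $y=a+e^{-\tau/6}z$ solves \eqref{eq:flow}
with $y(0)=p$ exactly when $\Psi(z)=(0,p-a)$.

We have $f(\tau,0)=0$. For $j\geq1$, the derivative
$\partial_\zeta^jf=e^{-(j-1)\tau/6}(D^j\nabla W)(a+e^{-\tau/6}\zeta)$ is
bounded uniformly in $\tau\geq0$ and $\|\zeta\|<\ell$. Taylor's formula
therefore shows that $\Psi$ is $C^\infty$, with $\Psi(0)=0$ and
\[
 D\Psi(0)z=(z''-Az,\ z(0)),\qquad A=\frac1{36}I+\nabla^2W(a)>0.
\]
In an eigenbasis of $A$, the equation $D\Psi(0)z=(g,b)$ splits into scalar
problems $z''-\kappa^2z=g$, $z(0)=b$, with $\kappa>0$. Each has exactly one
bounded solution,
\[
 z(\tau)=be^{-\kappa\tau}-\frac1{2\kappa}\int_0^\infty
 \bigl(e^{-\kappa|\tau-\sigma|}-e^{-\kappa(\tau+\sigma)}\bigr)
 g(\sigma)\,d\sigma,
\]
and its first two derivatives are bounded. Thus $D\Psi(0)$ is an
isomorphism. By the inverse function theorem, $z_p=\Psi^{-1}(0,p-a)\in
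C_b^2$ is defined and smooth for $p$ near $a$, and $z_a=0$.

Put $y_p=a+e^{-\tau/6}z_p$. This curve lies in $B$, and
$(y_p,y_p')\to(a,0)$ as $\tau\to\infty$. The Newtonian solution $x_p$ with
profile $y_p$ has $r\to\infty$ and $s\to c$. Its energy is zero, because
$\dot x_p\to0$ by \eqref{eq:velocity} and $U(x_p)\to0$. So $x_p$ is
$c$-parabolic, and $\dot x_p(0)=y_p'(0)+\frac23p$ is smooth in $p$.
Finally,
\[
 e^{-\tau/3}\langle x_p,\dot x_p\rangle
 =\Bigl\langle y_p,\,y_p'+\frac23y_p\Bigr\rangle
 \longrightarrow\frac23\alpha^2\qquad(p\to a),
\]
uniformly in $\tau$. Hence the radius increases if $B_0$ is small.
\end{proof}

\section{Cone uniqueness}\label{sec:cone}

For $\lambda>0$, the scaling $x^\lambda(t)=\lambda x(\lambda^{-3/2}t)$
multiplies the action by $\lambda^{1/2}$. It preserves the classes of
$c$-parabolic motions and of $c$-parabolic geodesic rays.

Let $x_0=r_0s_0$, with $\theta_0:=\dE(s_0,c)<\delta_*<\pi/2$. We rescale
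$x_0$ to the point of the half-line $\mathbb R_+x_0$ nearest to $a$:
\begin{equation}\label{eq:normalize}
 p=\langle a,s_0\rangle s_0,\qquad
 \lambda=\frac{r_0}{\langle a,s_0\rangle},\qquad
 x_0=\lambda p,\qquad \|p-a\|=\alpha\sin\theta_0.
\end{equation}
Both $p$ and $\lambda$ are smooth functions of $x_0$, and
$\|p-a\|<\alpha\delta_*$.

\subsection{Motions confined to the cone}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Take $\delta_*$ so small that both $\delta_*$ and $\alpha\delta_*$ are at
most $\delta_1$, and that $\alpha\delta_*$ is at most the radius of $B_0$.
With the notation \eqref{eq:normalize}, define
\[
 \gamma_{x_0}=(x_p)^\lambda,\qquad
 \mathcal V_c(x_0)=\dot\gamma_{x_0}(0)=\lambda^{-1/2}\dot x_p(0).
\]
By Proposition~\ref{prop:existence}, $\mathcal V_c$ is smooth, and
$\gamma_{x_0}$ is a $c$-parabolic motion from $x_0$ with increasing
radius.

Proposition~\ref{prop:contraction}, applied to $y_p$ and the constant
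solution $a$, gives $\|y_p(\tau)-a\|\leq\alpha\sin\theta_0$ for all $\tau$.
Every point within this distance of $a$ makes an angle at most $\theta_0$
with $c$. Thus $\gamma_{x_0}$ satisfies $r\geq r_0>R_*$ and
$\dE(s,c)\leq\theta_0<\delta_*$ at all times, and so it stays in the cone.

Now let $x$ be any $c$-parabolic motion from $x_0$ contained in the cone.
By Proposition~\ref{prop:profile}, the profile of $x^{1/\lambda}$ lies in
$B$ and tends to $a$. It starts at $p$, so it equals $y_p$ by
Proposition~\ref{prop:contraction}. Hence $x=\gamma_{x_0}$.
\end{proof}

\subsection{Geodesic rays}

On $B$, the function $W(y)$ is bounded by a constant times $\|y-a\|^2$.
Consequently there is $C>0$ such that, for all $b_0,b_1\in B$ and
$T\geq0$, the affine path $\beta:[T,T+1]\to B$ from $b_0$ to $b_1$
satisfies
\begin{equation}\label{eq:segment}
 J_{[T,T+1]}(\beta)\leq
 Ce^{T/3}\bigl(\|b_0-a\|^2+\|b_1-a\|^2\bigr).
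\end{equation}

\begin{proposition}[Rays minimize $J$]\label{prop:minimize}
The profile $y$ of a $c$-parabolic geodesic ray from $p\in\Omega$ belongs
to $\Gamma(p)$ and minimizes $J$ on this set.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:profile} and Lemma~\ref{lem:tail} give
$y\in\Gamma(p)$. Let $\tilde y\in\Gamma(p)$ and let $T$ be large. Follow
$\tilde y$ on $[0,T]$, and then the affine path from $\tilde y(T)$ to
$y(T+1)$. This curve has the same endpoints as $y|_{[0,T+1]}$, so the exact
differential in \eqref{eq:action} contributes equally to the two actions.
Minimality of the ray and \eqref{eq:segment} give
\[
 J_{[0,T+1]}(y)\leq J_{[0,T]}(\tilde y)
 +Ce^{T/3}\bigl(\|\tilde y(T)-a\|^2+\|y(T+1)-a\|^2\bigr).
\]
The last term tends to zero by Lemma~\ref{lem:tail}. Hence
$J(y)\leq J(\tilde y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Require also that $6C\alpha^2\delta_*^2\leq\ell^2$. Let $x$ be a
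$c$-parabolic geodesic ray from $x_0$, and let $y$ be the profile of the
ray $x^{1/\lambda}$, which starts at $p$. Compare $y$ with the curve that
goes affinely from $p$ to $a$ in unit time and then rests at $a$. By
\eqref{eq:tail}, Proposition~\ref{prop:minimize} and \eqref{eq:segment},
\[
 \|y(\tau)-a\|^2\leq6J(y)\leq6C\|p-a\|^2<\ell^2\qquad(\tau\geq0).
\]
Thus $y$ lies in $B$, and Proposition~\ref{prop:contraction} gives
$y=y_p$. Hence $x=\gamma_{x_0}$.
\end{proof}

\section{Generic uniqueness}\label{sec:generic}

Let $S\subset X$ and let $u:S\to\mathbb R$ be any function. Call
$\xi\in X$ a \emph{supergradient} of $u$ at $p\in S$ if
\[
 u(p+h)\leq u(p)+\langle\xi,h\rangle+o(\|h\|)
 \qquad\text{as }h\to0\text{ with }p+h\in S.
\]

\begin{lemma}[Covering lemma]\label{lem:cover}
If $u$ has two distinct supergradients at every point of $S$, then $S$ is
covered by countably many Lipschitz hypersurfaces.
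\end{lemma}

The proof is in Appendix~\ref{app:cover}.

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
For $p\in\mathfrak M_c$, put $u(p)=\inf_{\Gamma(p)}J$. By
Proposition~\ref{prop:minimize}, this number is finite, and it equals
$J(y)$ for the profile $y$ of any $c$-parabolic geodesic ray from $p$.

Let $\chi(\tau)=\max\{1-\tau,0\}$. Since $y([0,1])$ is compact in
$\Omega$, the curve $y+\chi h$ belongs to $\Gamma(p+h)$ for small $h\in X$.
Equation \eqref{eq:flow} reads $(e^{\tau/3}y')'=e^{\tau/3}\nabla W(y)$.
Therefore, when $p+h\in\mathfrak M_c$,
\begin{align*}
 u(p+h)\leq J(y+\chi h)
 &=J(y)+\int_0^1e^{\tau/3}
 \bigl\langle\chi'y'+\chi\nabla W(y),\,h\bigr\rangle d\tau+O(\|h\|^2)\\
 &=u(p)-\langle y'(0),h\rangle+O(\|h\|^2).
\end{align*}
So $-y'(0)$ is a supergradient of $u$ at $p$. Distinct rays from $p$ have
distinct initial velocities $y'(0)+\frac23p$, and hence give distinct
supergradients. Lemma~\ref{lem:cover} applies with $S=\mathfrak M_c$.
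Lipschitz hypersurfaces are Lebesgue-null, so $\Leb(\mathfrak M_c)=0$.
\end{proof}

\appendix

\section{Proof of the covering lemma}\label{app:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Fix a countable dense subset of $X$. For distinct elements $\xi_1,\xi_2$
of it and an integer $n\geq1$, let $S(\xi_1,\xi_2,n)$ be the set of
$p\in S$ such that
\[
 u(p+h)\leq u(p)+\langle\xi_i,h\rangle+\frac14\|\xi_1-\xi_2\|\,\|h\|
 \qquad(i=1,2)
\]
whenever $p+h\in S$ and $\|h\|<1/n$. These countably many sets cover $S$:
given $p$, choose $\xi_1,\xi_2$ close to two distinct supergradients at
$p$, and then take $n$ large.

Split each of these sets into countably many pieces of diameter less than
$1/n$, and let $p$ and $p+h$ lie in the same piece. Add the inequality at
$p$ for one index to the inequality at $p+h$, with increment $-h$, for the
other index. The values of $u$ cancel, and the two choices of index give
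\[
 |\langle e,h\rangle|\leq\frac12\|h\|,\qquad
 e=\frac{\xi_1-\xi_2}{\|\xi_1-\xi_2\|}.
\]
Thus $|\langle e,h\rangle|\leq\|h-\langle e,h\rangle e\|$. The piece is
therefore the graph of a $1$-Lipschitz function on a subset of the
hyperplane $e^\perp$, and such a function has a $1$-Lipschitz extension to
all of $e^\perp$.
\end{proof}

\end{document}
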